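\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\sos}{\mathrm{sos}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Failure Probability in the Sum-of-Squares\\ Lower Bound for Planted Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barak, Hopkins, Kelner, Kothari, Moitra and Potechin showed that for $d=o(\log n)$, the degree $d$ Sum-of-Squares relaxation cannot certify a bound of $k\le n^{1/2-\eps}$ on the clique number of $G(n,1/2)$, except with probability $n^{-\Omega(\log n)}$. We prove that the exceptional probability is
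\[
2^{-(1+o(1))\,n^2/2k}.
\]
This is the probability that a fixed balanced partition into $k$ parts is a proper coloring. We also show that almost every graph on which the relaxation succeeds is nearly $k$-colorable, and that an adversary must delete a $(1-o(1))/k$ fraction of the edges of a random graph to make it succeed. The proof extends pseudo-calibration to arbitrary graph distributions of high entropy.
\end{abstract}

\tableofcontents

\section{Introduction}

The planted clique problem of Jerrum \cite{Jer} and Ku\v{c}era \cite{Kuc} asks for a clique of size $k$ that has been hidden in a random graph $G(n,1/2)$. The random graph has clique number about $2\log_2 n$, yet the known polynomial-time algorithms need $k=\Omega(\sqrt n)$ \cite{AKS}. The same barrier appears in the refutation problem, where the task is to certify an upper bound on the clique number.

Much of the evidence for this barrier comes from lower bounds for semidefinite programs. Feige and Krauthgamer \cite{FK} treated the Lov\'asz--Schrijver hierarchy. The first bounds for the stronger Sum-of-Squares (SoS) hierarchy appeared in \cite{MPW,DM,HKPRS}. Write $\sos_d(G)$ for the value of the degree $d$ SoS relaxation of the clique number. Barak, Hopkins, Kelner, Kothari, Moitra and Potechin \cite{BHKKMP} proved that
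\[
\sos_d(G)\ \ge\ n^{1/2-c(d/\log n)^{1/2}}
\]
for all but an $n^{-\Omega(\log n)}$ fraction of graphs. Later work incorporated the exact size constraint \cite{Pang}, carried the method to other problems \cite{PR,JPRTX}, and sharpened the typical value in degrees two and four \cite{PX,XFQT}.

These results concern typical graphs, and they leave room for a large family of graphs on which SoS certifies a small clique number. One such family is evident: a $k$-colorable graph has $\sos_d(G)\le k$. We show that it already accounts for the probability that SoS succeeds, including the constant in the exponent.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $p\in(0,1)$ and let $G\sim G(n,p)$. Let $d=d(n)\ge2$ be even and let $k=k(n)$ be a positive integer.
\begin{enumerate}
\item If $k\le n^{1/2-\eps}$ for some $\eps=\eps(n)>0$ with $d=o(\eps^3\log n)$, then
\[
\Pr[\sos_d(G)\le k]=(1-p)^{(1+o(1))\,n^2/2k}.
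\]
\item For every $\eta\in(0,1)$ there is $c=c(p,\eta)$ such that, for large $n$ and $k\le n^{1/2-c(d/\log n)^{1/2}}$,
\[
\Pr[\sos_d(G)\le k]\le\exp(-n^{2-\eta}/k).
\]
\end{enumerate}
\end{theorem}

Part 1 covers every degree $d=o(\log n)$, with $k$ as large as $n^{1/2-o(1)}$. Part 2 contains the main theorem of \cite{BHKKMP} and lowers its failure probability to $\exp(-n^{3/2-\eta})$. We can also describe the graphs on which SoS succeeds.

\begin{theorem}\label{thm:structure}
Under the hypotheses of Part 1, condition $G\sim G(n,p)$ on the event $\sos_d(G)\le k$. Then with probability $1-o(1)$, deleting $o(n^2/k)$ edges makes $G$ $k$-colorable.
\end{theorem}

\begin{corollary}\label{cor:turan}
Under the hypotheses of Part 1, fix $\eta\in(0,1)$. With probability $1-e^{-\Omega(n^2/k)}$, every graph obtained from $G\sim G(n,p)$ by deleting at most $(1-\eta)pn^2/2k$ edges has degree $d$ SoS value greater than $k$.
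\end{corollary}

The corollary is sharp, as one sees by deleting the edges inside a balanced partition into $k$ parts.

These statements parallel the theorems of Erd\H{o}s, Kleitman and Rothschild \cite{EKR} and of Kolaitis, Pr\"omel and Rothschild \cite{KPR} on the number and structure of graphs with clique number at most $k$. Those theorems were extended to $k$ of order $(\log n)^{1/4}$ in \cite{MNS,BBCLMS}. For the true clique number they must fail once $k$ exceeds $2\log_2n$. For the clique number that SoS can certify, the count persists up to $k=n^{1/2-o(1)}$. We do not know of an earlier proof even for $d=2$, the Lov\'asz theta function, whose concentration was studied by Coja-Oghlan \cite{CO}.

\begin{remark}[Other distributions]
Part 1 with $p=1/2$ counts graphs, so it needs no independence in the input. Every distribution with at least $\binom n2-(1-\eta)n^2/2k$ bits of min-entropy produces a graph with $\sos_d(G)>k$ with probability $1-e^{-\Omega(n^2/k)}$.
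\end{remark}

\begin{remark}[What remains open]
We obtain the sharp constant when $\eps\gg(d/\log n)^{1/3}$. For $\eps$ between a large multiple of $(d/\log n)^{1/2}$ and this scale, we prove only Part 2. We do not determine the probability for larger $k$, and we do not improve the known bounds on the typical value of $\sos_d$.
\end{remark}

\section{Rare Graphs and Predictable Non-Edges}

Pseudo-calibration \cite{BHKKMP} builds an SoS solution by imitating the low-degree statistics of a graph with a planted clique. It is designed for independent edges. To bound the probability of a rare event we must work with $G(n,p)$ conditioned on that event, and all we know about this distribution is its relative entropy $\Delta$ with respect to $G(n,p)$.

Suppose that an observer sees every pair meeting a small random set of vertices, and then estimates the probability that each remaining pair is an edge. Call a pair a \emph{hole} if this probability is close to zero. Each hole uses about $\log\frac1{1-p}$ of the relative entropy. So if $\Delta$ is noticeably smaller than $\frac{n^2}{2k}\log\frac1{1-p}$, then there are noticeably fewer than $n^2/2k$ holes. By Tur\'an's theorem there are then many sets of more than $k$ vertices that contain no hole. Such a set is a plausible location for a planted clique. We calibrate to a clique planted on one of these sets, in place of a uniformly random set.

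\section{Proving the Lower Bound: A Technical Overview}

The proof has three steps.

\paragraph{An arbitrary planted set.}
We first show that pseudo-calibration yields a nearly positive semidefinite (PSD) moment matrix for any random planted set with small inclusion probabilities. Such a set need not have any symmetry, so we do not decompose the matrix by shapes. We instead factor its negative part, viewed as a function of the graph, one edge at a time. Representing PSD-valued functions by low-degree squares is an idea of Lee, Raghavendra and Steurer \cite{LRS}. Kothari and Lin \cite{KL} recently proved a related factorization for functions smoothed by noise.

\paragraph{A few adaptive deletions.}
We next show that the solution survives the deletion of a sparse set of edges chosen after seeing the graph. We discard each vertex of the pseudo-clique that is joined to another by a deleted edge. Such conflicts are rare, so the rule is well approximated by low-degree polynomials. This step loses a polynomial factor in the number of deletions. Together with a sequential coupling in the style of Marton \cite{Mar}, it gives Part 2.

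\paragraph{Passing to a window.}
To remove the loss, we restrict attention to a random $\sigma$ fraction of the vertices. Given what the observer has seen, the pairs in this window are almost independent: the entropy due to their dependence is smaller, by a factor of about $\sigma$, than the window's share of $\Delta$. The first step then handles the holes with no loss, and the second step handles the dependence. Conditioning to reduce correlations appears in \cite{Mon,RT}, and Kozma and Samotij \cite{KS} used it for lower tails of subgraph counts.

\section{Preliminaries}

\subsection{General Notation}
Logarithms are natural and $n$ is large. We identify a graph with its edge set, and write $G_e\in\{0,1\}$ for the indicator of $e\in G$. For a set of pairs $T$, let $V(T)$ be the set of their endpoints. We write $\alpha(H)$ for the independence number, $H[Y]$ for an induced subgraph, and $\|\cdot\|_F$ for the Frobenius norm. Polynomials are reduced using $x_i^2=x_i$, and $x_U=\prod_{i\in U}x_i$.

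\subsection{Relative Entropy}
Let $\kl(a,b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$. It is convex in $a$, and $\kl(a,b)\ge2(a-b)^2$ by Pinsker's inequality. In particular,
\begin{equation}\label{eq:pinsker}
(\rho-a)_+\le \kl(a,b)/2\rho\qquad\text{whenever } b\ge2\rho.
\end{equation}
Let $G$ be a random graph with relative entropy $\Delta$ with respect to $G(n,p)$. Reveal its pairs in a fixed order, and let $q_e$ be the conditional probability of $e\in G$ just before $e$ is revealed. The chain rule says that $\Delta=\sum_e\E\,\kl(q_e,p)$. If $G$ is $G(n,p)$ conditioned on an event of probability $P$, then $\Delta=\log(1/P)$.

We can generate $G$ from independent uniform variables $u_e\in[0,1]$ by putting $e\in G$ when $u_e<q_e$. Then $G'=\{e:u_e<\rho\}$ has independent edges of density $\rho$, and given the past, $e\in G'\setminus G$ has probability $(\rho-q_e)_+$. We call this the \emph{sequential coupling}.

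\subsection{The Sum-of-Squares Algorithm}
A \emph{degree $d$ pseudo-expectation} for a graph $G$ is a linear functional $\pE$ on polynomials of degree at most $d$ such that $\pE[1]=1$, $\pE[x_U]=0$ whenever $U$ is not a clique, and $\pE[f^2]\ge0$ whenever $\deg f\le d/2$. The value $\sos_d(G)$ is the maximum of $\pE[\sum_ix_i]$. It cannot increase when edges or vertices are deleted.

\begin{fact}\label{fact:color}
For $G\sim G(n,p)$ we have $\Pr[\sos_d(G)\le k]\ge(1-p)^{n^2/2k}$.
\end{fact}
\begin{proof}
If $S$ is independent, then $0\le\pE[(1-\sum_{i\in S}x_i)^2]=1-\pE[\sum_{i\in S}x_i]$. Hence $k$-colorable graphs have value at most $k$. A balanced partition into $k$ parts has at most $n^2/2k$ pairs inside its parts.
\end{proof}

\section{The Pseudo-expectation}\label{sec:pe}

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Parameters.} The construction uses the following data.
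\begin{itemize}
\item A constant $\rho\in(0,1/2)$, a number $\eps\in(0,1/2]$, and a number $0<\lambda\le n^{-1/2-\eps/2}$.
\item The integers $\tau=\big\lfloor\frac{\eps\log n}{8\log(4/\rho)}\big\rfloor$ and $m=\lfloor\eps\tau/200\rfloor$. We assume $m\ge1$.
\item A fixed graph $H$ on a set $B\subseteq[n]$, and a random independent set $X$ of $H$ such that $\Pr[S\subseteq X]\le\lambda^{|S|}$ for all $S$.
\item A random graph $G'$ on $B$ whose edges are independent with probability $\rho$.
\end{itemize}
Thus $m=\Theta_\rho(\eps^2\log n)$ and $(4/\rho)^\tau\le n^{\eps/8}$. Also $\eps\ge(\log n)^{-1/2}$, so $n^{\Omega(\eps)}$ exceeds every fixed power of $\log n$.
\end{minipage}}
\end{center}

\subsection{Definition of $\pE$}
For a set $T$ of pairs in $B$, put $\psi_T=\prod_{e\in T}(G'_e/\rho-1)$. The following is the pseudo-calibration of \cite{BHKKMP}, applied to a clique planted on $X$.

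\begin{definition}
For $U\subseteq B$ with $|U|\le4m$, let
\[
\pE[x_U]=\sum_{T:\ |U\cup V(T)|\le\tau}\Pr[U\cup V(T)\subseteq X]\;\psi_T.
\]
The \emph{moment matrix} is $\cM(I,J)=\pE[x_{I\cup J}]$, indexed by subsets of $B$ of size at most $2m$.
\end{definition}

\subsection{$\pE$ Nearly Satisfies the Constraints}
If $U$ contains an edge of $H$, then every coefficient above vanishes and $\pE[x_U]=0$. The next two lemmas deal with the other constraints.

\begin{lemma}\label{lem:entries}
With probability at least $1-e^{-\log^2n}$, every $U$ with $|U|\le4m$ satisfies
\[
\pE[x_U]=\rho^{-\binom{|U|}2}\,\mathbf 1[U\text{ is a clique of }G']\,\big(\Pr[U\subseteq X]+R_U\big),\qquad |R_U|\le\lambda^{|U|}n^{-\eps/5}.
\]
\end{lemma}

\begin{lemma}\label{lem:psd}
With probability at least $1-n^{-40}$ we have $\cM\succeq-n^{-30m}\,\Id$.
\end{lemma}

From $\pE$ we obtain an exact solution, even after further edges are deleted.

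\begin{lemma}\label{lem:robust}
Let $\eps/6\le\gamma\le1$ and $d\le\gamma m/25$. With probability at least $1-1/n$ over $G'$, every set $F$ of pairs in $B$ satisfies
\[
\sos_d\big(G'\setminus(H\cup F)\big)\ \ge\ \E|X|-\lambda|B|\,n^{-\eps/13}-2\lambda^2n^{\gamma}|F|.
\]
\end{lemma}

\subsection{Proof of the Main Theorem}
We need two more lemmas. For a graph $H$ on a set $V\subseteq[n]$, let $Y$ contain each vertex of $V$ independently with probability $\lambda_0=(k\log n)/n$. Define
\[
\bar\alpha(H)=\E_Y\,\alpha(H[Y]),\qquad W(H)=\frac{\bar\alpha(H)}k+\frac{2k|H|}{n^2}-\frac{2|V|}n+\frac1{\log n}.
\]
The first lemma produces the graph of holes.

\begin{lemma}\label{lem:holes}
Assume the hypotheses of Part 1 and fix $0<\rho<p/2$. Let $G$ be any random graph on $[n]$ with relative entropy $\Delta\le(n^2\log n)/k$ with respect to $G(n,p)$. Then $G$ can be coupled with a random graph $H$ on a random set $V\subseteq[n]$ so that
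\begin{enumerate}
\item[(a)] $\E|V|\ge(1-1/\log n)\,n$,
\item[(b)] $\kl(2\rho,p)\,\E|H|\le\Delta$,
\item[(c)] $\E|G\cap H|\le2\rho\,\E|H|$,
\item[(d)] $\E\,\sos_d(G)\ge\E\,\bar\alpha(H)-o(k)$.
\end{enumerate}
\end{lemma}

The second is a sampled form of Tur\'an's theorem, with stability.

\begin{lemma}\label{lem:turan}
Let $k\le\sqrt n$. Then $W(H)\ge0$ for every $H$. Moreover, for every $\beta>0$ there is $c_\beta>0$ such that the following holds for large $n$. If $W(H)\le c_\beta$ and $|V|\ge(1-c_\beta)n$, then $[n]$ has a partition into $k$ parts in which all but $\beta n^2/k$ of the pairs inside parts belong to $H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the probability in question, and let $G$ be $G(n,p)$ conditioned on $\sos_d\le k$. Then $\Delta=\log(1/P)$.

\emph{Part 1.} Fact~\ref{fact:color} gives $\Delta\le\frac{n^2}{2k}\log\frac1{1-p}$, so Lemma~\ref{lem:holes} applies for each fixed $\rho<p/2$. By (a), (b), (d) and Lemma~\ref{lem:turan},
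\begin{equation}\label{eq:key}
0\ \le\ \E\,W(H)\ \le\ \frac{2k}{n^2}\cdot\frac{\Delta}{\kl(2\rho,p)}-1+o(1).
\end{equation}
Hence $\Delta\ge(1-o(1))\,\kl(2\rho,p)\,n^2/2k$. Since $\kl(2\rho,p)\to\log\frac1{1-p}$ as $\rho\to0$, Part 1 follows.

\emph{Part 2.} Take $\rho=p/2$, $\gamma=\eta/2$ and $\eps=\gamma c(d/\log n)^{1/2}$. Since $k\ge1$, we have $\eps\le\gamma/2$. If $c$ is large, then $d\le\gamma m/25$. Let $B=[n]$ and $H=\emptyset$, and let $X$ contain each vertex independently with probability $\lambda=2k/n\le n^{-1/2-\eps/2}$.

Couple $G$ and $G'$ sequentially and put $F=G'\setminus G$. By \eqref{eq:pinsker} and the chain rule, $\E|F|\le\Delta/p$. Since $G'\setminus F\subseteq G$, taking expectations in Lemma~\ref{lem:robust} gives
\[
k\ \ge\ (2-o(1))k-8k^2n^{\gamma-2}\Delta/p.
\]
Thus $\Delta\ge pn^{2-\gamma}/9k\ge n^{2-\eta}/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
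Fix $\beta>0$. Call a graph \emph{far} if every partition into $k$ parts has more than $2\beta n^2/k$ edges inside its parts. Suppose that, for infinitely many $n$, the conditioned graph is far with probability at least $\beta$. Let $G$ be $G(n,p)$ conditioned on being far and having $\sos_d\le k$. By Fact~\ref{fact:color},
\[
\Delta\le\frac{n^2}{2k}\log\frac1{1-p}+\log\frac1\beta.
\]
Inequality \eqref{eq:key} holds for this $G$ as well. So for small $\rho$ and large $n$ we have $\E W(H)\le c_\beta/4$. By (b) and (c) we also have $\E|G\cap H|\le\beta n^2/4k$. Markov's inequality and (a) now give an outcome with
\[
W(H)\le c_\beta,\qquad |V|\ge(1-c_\beta)n,\qquad |G\cap H|\le\beta n^2/k.
\]
The partition from Lemma~\ref{lem:turan} shows that $G$ is not far in this outcome, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turan}]
We use the sprinkling argument of \cite{ACCFR}. Let $P'$ be the probability that some deletion of at most $f=(1-\eta)pn^2/2k$ edges brings the value down to at most $k$. Keep each edge of $G$ independently with a constant probability $s$. The result is distributed as $G(n,sp)$, and any given set of at most $f$ edges disappears with probability at least $(1-s)^f$. By Part 1,
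\[
P'\,(1-s)^f\le(1-sp)^{(1-o(1))n^2/2k}.
\]
For small $s$ we have $(1-\eta)p\log\frac1{1-s}<\log\frac1{1-sp}$, and so $P'\le e^{-\Omega(n^2/k)}$.
\end{proof}

\subsection{Proof Plan}
Lemmas~\ref{lem:psd}, \ref{lem:robust} and \ref{lem:holes} are proved in Sections~\ref{sec:psd}, \ref{sec:robust} and \ref{sec:holes}. The more routine Lemmas~\ref{lem:entries} and \ref{lem:turan} are proved in Appendix~\ref{app}.

\section{$\cM$ is Nearly PSD}\label{sec:psd}

\subsection{Factorization of PSD-Valued Functions}

\begin{lemma}\label{lem:factor}
Let $Z$ assign a real PSD matrix to every graph on $B$. There are vectors $b_{I,A}$, indexed by a row $I$ of $Z$ and a set $A$ of pairs in $B$, such that for all $I,J,T$,
\begin{equation}\label{eq:gram}
\E[Z(G')_{IJ}\,\psi_T]=\sum_{A\cup A'=T}\langle b_{I,A},b_{J,A'}\rangle,
\end{equation}
and
\begin{equation}\label{eq:hs}
\sum_{I,J,A,A'}(\rho/3)^{|A|+|A'|}\langle b_{I,A},b_{J,A'}\rangle^2\le\E\|Z(G')\|_F^2.
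\end{equation}
\end{lemma}

\begin{proof}
We start with two standard inequalities. If $a,b\succeq0$ and $D=\sqrt a-\sqrt b$, then
\begin{equation}\label{eq:sqrt}
\|\sqrt b\,D\|_F\le\|a-b\|_F,\qquad\|D^2\|_F\le\|a-b\|_F.
\end{equation}
For the first, take orthonormal eigenbases $(u_i)$ of $a$ and $(v_j)$ of $b$, with eigenvalues $a_i$ and $b_j$. Then
\[
|v_j^\top\sqrt b\,Du_i|=\sqrt{b_j}\,\big|\sqrt{a_i}-\sqrt{b_j}\big|\,|v_j^\top u_i|\le|v_j^\top(a-b)u_i|.
\]
For the second, let $w$ be a unit eigenvector of $D$ with eigenvalue $t$. Since $a-b=\sqrt a\,D+D\sqrt b$,
\[
|w^\top(a-b)w|=|t|\;w^\top(\sqrt a+\sqrt b)w\ge t^2.
\]
Now square and sum over an orthonormal eigenbasis of $D$.

Suppose that $Z$ depends on a single pair. Put $a=Z(1)$ and $b=\E Z=\rho Z(1)+(1-\rho)Z(0)$. Define a PSD matrix of twice the size by
\[
Z^+=\begin{pmatrix}\sqrt b&\sqrt{\rho/3}\,D\end{pmatrix}^\top\begin{pmatrix}\sqrt b&\sqrt{\rho/3}\,D\end{pmatrix}.
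\]
Let $L_0=(\Id\ \ 0)$ and $L_1=(\Id\ \ \sqrt{3/\rho}\,\Id)$. Then $L_0Z^+L_0^\top=b$ and $L_1Z^+L_1^\top=a$. By \eqref{eq:sqrt},
\[
\|Z^+\|_F^2\le\|b\|_F^2+\Big(\frac{2\rho}3+\frac{\rho^2}9\Big)\|a-b\|_F^2\le\|b\|_F^2+\E\|Z-b\|_F^2=\E\|Z\|_F^2.
\]

In general, apply this step to the first pair, separately for each setting of the other pairs. The result is a PSD-valued function of the other pairs, with no larger mean squared norm. Repeat with that function until all pairs have been used. We obtain a single PSD matrix $\Sigma$, indexed by the pairs $(I,A)$, with $\|\Sigma\|_F^2\le\E\|Z\|_F^2$. Write its entries as $(\rho/3)^{(|A|+|A'|)/2}\langle b_{I,A},b_{J,A'}\rangle$. This gives \eqref{eq:hs}.

The matrices $L_0,L_1$ are constant, so multiplication by them commutes with averaging. Given a set of pairs $\Gamma$, apply $L_1$ for the pairs in $\Gamma$ and $L_0$ for the others. This yields
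\[
\sum_{A,A'\subseteq\Gamma}\langle b_{I,A},b_{J,A'}\rangle=\E[Z(G'\cup\Gamma)_{IJ}]=\E\Big[Z(G')_{IJ}\prod_{e\in\Gamma}\frac{G'_e}\rho\Big]=\sum_{T\subseteq\Gamma}\E[Z(G')_{IJ}\psi_T].
\]
M\"obius inversion in $\Gamma$ gives \eqref{eq:gram}.
\end{proof}

\subsection{The Negative Part of $\cM$: Proof of Lemma~\ref{lem:psd}}
Let $Z(G')\succeq0$ be the negative part of $\cM$, so that $\langle Z,\cM\rangle=-\|Z\|_F^2$. Apply Lemma~\ref{lem:factor}. For $\omega=(I,A)$ put $V_\omega=I\cup V(A)$. By \eqref{eq:gram},
\[
-\E\|Z\|_F^2=\sum_{|V_\omega\cup V_{\omega'}|\le\tau}\Pr[V_\omega\cup V_{\omega'}\subseteq X]\,\langle b_\omega,b_{\omega'}\rangle.
\]
If we extend the sum to all pairs with $|V_\omega|,|V_{\omega'}|\le\tau$, it becomes
\[
\E_X\Big\|\sum_{|V_\omega|\le\tau}\mathbf 1[V_\omega\subseteq X]\,b_\omega\Big\|^2\ge0.
\]
Each added term has $t=|V_\omega\cup V_{\omega'}|\in(\tau,2\tau]$ and a coefficient of at most $\lambda^t$. By Cauchy--Schwarz and \eqref{eq:hs},
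\[
\E\|Z\|_F^2\le\big(\E\|Z\|_F^2\big)^{1/2}\Big(\sum_{\text{added terms}}\lambda^{2t}(3/\rho)^{|A|+|A'|}\Big)^{1/2}.
\]
For a given $t$ there are at most $n^t$ choices of $V_\omega\cup V_{\omega'}$, and then at most $4^t$ choices of $I$ and $J$. The sum of $(3/\rho)^{|A|+|A'|}$ over $A$ and $A'$ is at most $(1+3/\rho)^{t^2}\le(4/\rho)^{2\tau t}\le n^{\eps t/4}$. Since $\lambda^2n\le n^{-\eps}$,
\[
\E\|Z\|_F^2\le\sum_{t>\tau}(4n^{-3\eps/4})^t\le n^{-\eps\tau/2}\le n^{-100m}.
\]
By Markov's inequality, $\|Z\|_F\le n^{-30m}$ except with probability $n^{-40m}$. \qed

\section{Adaptive Deletions: Proof of Lemma~\ref{lem:robust}}\label{sec:robust}

Assume the conclusions of Lemmas~\ref{lem:entries} and \ref{lem:psd}. The rest of the argument is deterministic, so $F$ may depend on $G'$. By Lemma~\ref{lem:entries},
\begin{equation}\label{eq:size}
|\pE[x_U]|\le2\lambda^{|U|}\rho^{-|U|^2/2}.
\end{equation}
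Put $\theta=n^{-\gamma}$ and $G''=G'\setminus(H\cup F)$. Our parameters satisfy $\rho^{-4m}\le n^{\eps^2/400}\le n^{\gamma/100}$.

\subsection{Discarding Conflicts}
Let $B_0\subseteq B$ be the set of vertices of $F$-degree at most $\theta/\lambda$. Then $|B\setminus B_0|\le2\lambda|F|/\theta$. Write $N(U)$ for the set of vertices that have an $F$-neighbor in $U$. We would like to replace $x_i$ by
\[
z_i=\mathbf 1[i\in B_0]\;x_i\prod_{j\in N(\{i\})}(1-x_j),
\]
but this has high degree. So for $|U|\le d$ we define
\[
P_U=x_U\sum_{S\subseteq N(U),\ |S|<m}(-1)^{|S|}x_S
\]
if $U\subseteq B_0$ and $U$ contains no pair of $F$, and $P_U=0$ otherwise. Then $P_U=\prod_{i\in U}z_i$ on every Boolean input with fewer than $m$ ones outside $U$. Every monomial of $P_U$ contains $U$, so $\pE[P_U]=0$ unless $U$ is a clique of $G''$.

\begin{lemma}\label{lem:mult}
If $|I|,|J|\le d/2$, then $|\pE[P_IP_J]-\pE[P_{I\cup J}]|\le n^{-6d}$.
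\end{lemma}
\begin{proof}
Let $U=I\cup J$. Both terms vanish unless $U\subseteq B_0$. In that case
\[
P_IP_J-P_U=x_U\sum_{S\subseteq N(U)\setminus U,\ |S|\le2m}c_Sx_S
\]
for some coefficients $c_S$. The left side vanishes on inputs with fewer than $m-d$ ones outside $U$. By M\"obius inversion, $c_S=0$ when $|S|<m-d$.

On an input with at most $s$ ones outside $U$, the left side has absolute value at most $2\cdot4^{s+d}$. So M\"obius inversion also gives $|c_S|\le64^s$ when $|S|=s\ge m-d\ge d$. There are at most $(d\theta/\lambda)^s$ sets of size $s$, and $(s+d)^2/2\le4ms$. By \eqref{eq:size}, the difference is at most
\[
2\sum_{s\ge m/2}\big(64\,d\,\theta\rho^{-4m}\big)^s\le n^{-\gamma m/4}\le n^{-6d}.\qedhere
\]
\end{proof}

\subsection{Restoring Positivity}
Let $\mathcal C$ be the set of cliques of $G''$ of size at most $d/2$, including the empty set. Then $|\mathcal C|\le n^d$. Write $f(C)$ for the value of a polynomial $f$ at the indicator vector of $C$. Define
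\[
\pE'[x_U]=\pE[P_U]+n^{-2d}\,|\{C\in\mathcal C:U\subseteq C\}|\qquad(|U|\le d).
\]
This vanishes on non-cliques of $G''$, so it is enough to check positivity for $f=\sum_{I\in\mathcal C}f_Ix_I$ with $\sum_If_I^2=1$.

The polynomial $g=\sum_If_IP_I$ has degree at most $2m$, and its squared coefficients sum to at most $n^d(n+1)^m\le n^{3m}$. Lemma~\ref{lem:psd} gives $\pE[g^2]\ge-n^{-27m}$. Next, $f_I=\sum_{C\subseteq I}(-1)^{|I\setminus C|}f(C)$, so Cauchy--Schwarz gives
\[
1\le2^{d/2}(n+1)^{d/2}\sum_{C\in\mathcal C}f(C)^2\le n^d\sum_{C\in\mathcal C}f(C)^2.
\]
Together with Lemma~\ref{lem:mult}, these bounds show that
\[
\pE'[f^2]\ge\pE[g^2]-n^d\cdot n^{-6d}+n^{-2d}\sum_{C\in\mathcal C}f(C)^2\ge-n^{-27m}-n^{-5d}+n^{-3d}>0.
\]

\subsection{The Objective Value}
We have $|\pE'[1]-1|\le2n^{-\eps/5}$. For $i\in B_0$, Lemma~\ref{lem:entries} and \eqref{eq:size} give
\[
\pE'[x_i]\ge\Pr[i\in X]-\lambda n^{-\eps/5}-2\lambda\sum_{s\ge1}(\theta\rho^{-2m})^s\ge\Pr[i\in X]-2\lambda n^{-\eps/12}.
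\]
The other vertices have $\pE'[x_i]\ge0$, and they contribute at most $\lambda|B\setminus B_0|\le2\lambda^2n^\gamma|F|$ to $\E|X|$. Finally, $\E|X|\le\lambda|B|$. Hence $\pE'/\pE'[1]$ is a degree $d$ pseudo-expectation for $G''$ with the claimed value. \qed

\section{Finding the Holes: Proof of Lemma~\ref{lem:holes}}\label{sec:holes}

\subsection{Revealing Vertices}
Give the vertices independent uniform labels in $[0,1]$, independently of $G$. Let $A_t$ be the set of vertices with label less than $t$, and let $V_t=[n]\setminus A_t$. Let $\cF_t$ be generated by the labels and by the variables $G_e$ for which $e$ meets $A_t$. For $e\subseteq V_t$ put $q_e^t=\Pr[e\in G\mid\cF_t]$. This depends on the labels only through $A_t$. Define
\[
\varphi(t)=\sum_e\E\big[\kl(q^t_e,p)\ \big|\ e\subseteq V_t\big].
\]
Given $e\subseteq V_t$, the set $A_t$ contains each vertex outside $e$ independently with probability $t$. So $\varphi$ is nondecreasing, by Jensen's inequality. Now apply the chain rule with the pairs meeting $A_t$ revealed first. Using Jensen's inequality again, we get
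\begin{equation}\label{eq:budget}
(1-t)^2\varphi(t)=\E\sum_{e\subseteq V_t}\kl(q_e^t,p)\le\Delta.
\end{equation}
Put $\sigma=n^{-\eps/3}$. By the pigeonhole principle there is $t\ge0$ with $t+\sigma\le1/\log n$ and
\begin{equation}\label{eq:step}
\varphi(t+\sigma)-\varphi(t)\le2\sigma\Delta\log n.
\end{equation}
Fix this $t$, write $q_e=q_e^t$, and set
\[
V=V_t,\qquad H=\{e\subseteq V:q_e<2\rho\}.
\]
Properties (a) and (c) are immediate. Property (b) follows from \eqref{eq:budget}, because $\kl(\cdot,p)$ is decreasing on $[0,p]$.

\subsection{The Window is Almost Independent}
Let $B=A_{t+\sigma}\setminus A_t$. After $\cF_t$, reveal the pairs inside $B$ in lexicographic order. Let $q'_e$ be the conditional probability of $e\in G$ just before $e$ is revealed. The function $\kl(\cdot,q_e)-\kl(\cdot,p)$ is affine, and $\E[q'_e\mid\cF_t]=q_e$. Therefore
\[
\E[\kl(q'_e,q_e)\mid\cF_t]=\E[\kl(q'_e,p)\mid\cF_t]-\kl(q_e,p).
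\]
(If $q_e\in\{0,1\}$, then $q'_e=q_e$ and both sides are zero.)

A given pair $e$ lies inside $B$ with probability $\sigma^2$. In that case every pair revealed before $e$ meets $A_{t+\sigma}\setminus e$, and this set contains each vertex outside $e$ independently with probability $t+\sigma$. By Jensen's inequality and \eqref{eq:step},
\begin{equation}\label{eq:window}
\E\sum_{e\subseteq B}\kl(q'_e,q_e)\le\sigma^2\big(\varphi(t+\sigma)-\varphi(t)\big)\le2\sigma^3\Delta\log n.
\end{equation}

Given $\cF_t$, couple $G[B]$ sequentially with a graph $G'$ on $B$ whose edges are independent with probability $\rho$. Put $F=G'\setminus(G\cup H)$. Then $G'\setminus(H\cup F)\subseteq G$. Pairs outside $H$ have $q_e\ge2\rho$, so \eqref{eq:pinsker} and \eqref{eq:window} give
\begin{equation}\label{eq:F}
\E|F|\le\sigma^3\Delta(\log n)/\rho.
\end{equation}

\subsection{Planting Around the Holes}
Condition on $\cF_t$, which determines $B$ and $H$. Let $Y$ contain each vertex of $B$ independently with probability $\lambda=(1-t)\lambda_0/\sigma$, and note that $\lambda\le n^{-1/2-\eps/2}$. Let $X$ be a maximum independent set of $H[Y]$. Then
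\[
\Pr[S\subseteq X\mid\cF_t]\le\Pr[S\subseteq Y\mid\cF_t]\le\lambda^{|S|}.
\]
The hypothesis $d=o(\eps^3\log n)$ lets us apply Lemma~\ref{lem:robust} to $H[B]$ with $\gamma=\eps/6$.

Given only $A_t$ and the pairs meeting it, $Y$ contains each vertex of $V$ independently with probability $\lambda\sigma/(1-t)=\lambda_0$. Hence $\E|X|=\E\,\bar\alpha(H)$ and $\E[\lambda|B|]\le k\log n$. Taking expectations in Lemma~\ref{lem:robust}, we obtain
\[
\E\,\sos_d(G)\ \ge\ \E\,\bar\alpha(H)-\big(n^{-1}+n^{-\eps/13}\big)k\log n-2\lambda^2n^{\eps/6}\,\E|F|.
\]
The middle term is $o(k)$. By \eqref{eq:F} and the bound on $\Delta$, the last term is at most
\[
2\Big(\frac{k\log n}{\sigma n}\Big)^2n^{\eps/6}\cdot\frac{\sigma^3n^2\log^2n}{\rho k}=\frac{2k\log^4n}{\rho\,n^{\eps/6}}=o(k).
\]
This proves (d). \qed

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Concentration of the Moments: Proof of Lemma~\ref{lem:entries}}
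The coefficient of $\psi_T$ in $\pE[x_U]$ does not depend on the pairs of $T$ inside $U$. Summing over those pairs produces the factor $\prod_{e\subseteq U}G'_e/\rho$. This gives the stated formula, where $R_U$ is the part of the defining sum in which $T$ is nonempty and has no pair inside $U$. We bound $R_U$ by the moment method, as in \cite{BHKKMP}.

Let $\ell=2\lceil\log^2n\rceil$. Suppose that $T$ has $t\ge1$ vertices outside $U$. Numbering them in increasing order turns $T$ into a \emph{pattern}, which is a graph on $U$ and $t$ further vertices. Fix a pattern with $h$ edges, and expand the $\ell$th moment of the sum of its terms.

A product of $\ell$ terms has mean zero if some vertex outside $U$ occurs in exactly one of them. At most $n^{t\ell/2}(t\ell)^{t\ell}$ products remain, and each has absolute value at most $(\lambda^{|U|+t}\rho^{-h})^\ell$. The sum of $\rho^{-h}$ over the patterns with a given $t$ is at most $(1+1/\rho)^{t\tau}\le n^{\eps t/8}$. By Minkowski's inequality,
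\[
\big(\E R_U^\ell\big)^{1/\ell}\le\lambda^{|U|}\sum_{t=1}^\tau\big(\lambda\sqrt n\;t\ell\,n^{\eps/8}\big)^t\le\lambda^{|U|}n^{-\eps/4}.
\]
So $|R_U|>\lambda^{|U|}n^{-\eps/5}$ has probability at most $e^{-\ell}$. There are at most $(n+1)^{4m}\le e^{\log^2n}$ sets $U$, and a union bound finishes the proof. \qed

\subsection{Tur\'an's Theorem in a Sample: Proof of Lemma~\ref{lem:turan}}
Put $D=n/k\ge\sqrt n$ and $v_i=\deg_H(i)/D+1/\log n$. We refine the random ordering proof of the Caro--Wei bound \cite{AS}. Give the vertices independent uniform times in $[0,1]$. Select a vertex $i\in Y$ if either
\begin{enumerate}
\item[(i)] $i$ has no earlier neighbor in $Y$, or
\item[(ii)] $i$ has exactly one earlier neighbor $j$ in $Y$, and $j$ has at least two earlier neighbors in $Y$.
\end{enumerate}
In case (ii) the vertex $j$ is not selected, so the selected set is independent.

\paragraph{The inequality.}
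By Jensen's inequality, rule (i) selects $i$ with probability at least
\[
\frac{\lambda_0}{1+\lambda_0\deg_H(i)}=\frac1{Dv_i}.
\]
Let $g$ be the expected number of vertices selected by rule (ii). The identity $1/v=2-v+(v-1)^2/v$ gives
\begin{equation}\label{eq:W}
W(H)\ \ge\ \frac1n\sum_{i\in V}\frac{(v_i-1)^2}{v_i}+\frac gk\ \ge\ 0.
\end{equation}

\paragraph{Degrees and neighborhoods.}
For the second assertion it suffices to consider a sequence with $n\to\infty$, $W(H)=o(1)$ and $|V|=(1-o(1))n$, and to find partitions in which $o(nD)$ inside pairs are missing from $H$.

The definition of $W$ gives $\sum_iv_i=O(n)$. By \eqref{eq:W} and Cauchy--Schwarz, $\sum_i|v_i-1|=o(n)$. So there is a set $V_1$ of $(1-o(1))n$ vertices, all of degree $(1+o(1))D$, such that $H_1=H[V_1]$ has $(1+o(1))nD/2$ edges.

For an ordered edge $(i,j)$ of $H_1$, let $b_{ij}$ count the $H$-neighbors of $j$ that are neither equal nor adjacent to $i$. Rule (ii) selects $i$ through $j$ whenever the following events all occur:
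\begin{itemize}
\item $i,j\in Y$, with the time of $j$ in $(\frac1{8\log n},\frac1{4\log n})$ and the time of $i$ in $(\frac1{4\log n},\frac1{2\log n})$;
\item no other neighbor of $i$ lies in $Y$ with time less than $\frac1{2\log n}$;
\item at least two of the $b_{ij}$ vertices lie in $Y$ with time less than $\frac1{8\log n}$.
\end{itemize}
These events involve disjoint sets of vertices, so they are independent. Their probabilities are $\Omega(D^{-2})$, $\Omega(1)$ and $\Omega(b_{ij}(b_{ij}-1)/D^2)$. Since $g=o(k)$ by \eqref{eq:W}, we get $\sum b_{ij}(b_{ij}-1)=o(nD^3)$. By Cauchy--Schwarz, $\sum b_{ij}=o(nD^2)$.

\paragraph{The partition.}
We use min-hashing. Order $V_1$ at random, and group its vertices according to the first vertex of their closed neighborhood in $H_1$. Each group has size at most $(1+o(1))D$. If $i$ has $H_1$-degree at least $D/2$, then an edge $ij$ is split between groups with probability at most $2(b_{ij}+b_{ji})/D$. Only $o(n)$ vertices have smaller $H_1$-degree. So some ordering splits only $o(nD)$ edges of $H_1$.

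For this ordering the groups contain at most $(1+o(1))nD/2$ pairs, and at least $(1-o(1))nD/2$ of these pairs are in $H$. Thus $o(nD)$ inside pairs are missing, and the squared sizes of the groups sum to at least $(1-o(1))nD$.

Suppose that the $k$ largest groups cover $(1-\zeta)n$ vertices. Every other group has size at most $(1-\zeta)D$, so the squared sizes sum to at most $(1-\zeta^2+o(1))nD$. Hence $\zeta=o(1)$. Distribute the remaining $\zeta n$ vertices of $[n]$ evenly among the $k$ largest groups. This creates only $o(nD)$ new inside pairs and gives the required partition. \qed

\end{document}
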